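# Unitarity Limits on Self-interacting Dark Matter from Primordial Black Holes

Claude

*Autonomous unpublished manuscript*

## Abstract

Particles have to collide before they can multiply. Dark matter (DM) radiated by primordial black holes (PBHs) is born very energetic, and self-interactions can convert this energy into more DM. The known model-independent estimate of the resulting boost, $T_{\rm BH}/m$, assumes that the conversion is complete. We bound the conversion rate itself in a dilute, homogeneous gas, without assuming kinetic equilibrium or a Lagrangian. If the cross sections respect the $s$-wave unitarity limit, complete conversion of the Hawking radiation cannot account for the observed abundance when $m\gtrsim11$ GeV, for any PBH mass and any multiplicity. For 10 TeV DM and $10^5$ g PBHs, the largest boost falls from $6\times10^4$ to 3.4. For cross sections that are merely bounded, we determine the threshold for runaway multiplication up to a constant and a logarithm. We also examine how the limits change in the presence of other gravitationally produced DM.

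## 1. Introduction

All the evidence for dark matter (DM) is gravitational, so it is natural to ask whether gravity also produced it. One possibility is the Hawking evaporation [1] of primordial black holes (PBHs) with masses between about $0.1$ g and $2\times10^8$ g (see Ref. [2] for recent constraints). Another is the graviton-mediated scattering of standard model (SM) particles [3, 4] or inflatons [5].

The DM abundance need not stay fixed after emission. Bernal and Zapata [6, 7], building on Ref. [8], showed that number-changing self-interactions can raise it by a factor of up to $T^{\rm in}_{\rm BH}/m$. Here $T^{\rm in}_{\rm BH}$ is the initial PBH temperature and $m$ is the DM mass. Their estimate uses conservation laws and instantaneous thermalization. They noted that it might not be attained, and left that question to specific models. To our knowledge it remains the strongest model-independent limit.

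Collision rates have been studied in particular settings. March-Russell, Tillim and West [9] followed $2\to N$ multiplication in a gas in kinetic equilibrium. Sandick, Shams Es Haghi and Sinha [10] considered a scalar with order-one cubic and quartic couplings produced by PBHs, and found equilibrated histories with the observed abundance for $m\lesssim2.2$ TeV. Ref. [11] compared the scattering rates of Hawking quanta with the expansion rate, and Ref. [12] simulated self-amplifying $2\to3$ reactions outside kinetic equilibrium.

Such calculations are more precise than a general bound for the models they treat, but they do not provide one. Comparing the initial collision rate with the Hubble rate is not enough either, because a few rare collisions can create many new targets and start an avalanche.

Here we control this avalanche using only kinematics and an upper limit on the cross section, in the spirit of the Griest–Kamionkowski bound on thermal relics [13]. Runaways of this kind, and the use of moment inequalities to study them, are known from collision-induced fragmentation [14, 15]. The new step is to find quantities for which the relativistic collision term closes.

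Section 2 collects the properties of the emitted spectrum, and Section 3 sets up the kinetic equation. The limits on the boost are derived in Section 4. Other gravitational sources are included in Section 5, and we conclude in Section 6.

## 2. Primordial Black Holes: Evaporation and Emitted Spectrum

We use the conventions of Refs. [6, 7]: a single PBH mass $M$, blackbody emission, and $g_\star=g_{\star s}=106.75$. With $M_P$ the reduced Planck mass, the initial temperature and the lifetime are

$$
\Theta\equiv T^{\rm in}_{\rm BH}=\frac{M_P^2}{M}\simeq1.06\times10^{13}\,{\rm GeV}\,\frac{\rm g}{M},\qquad \tau=\frac{160}{\pi g_\star}\frac{M_P^2}{\Theta^3}. \tag{1}
$$

The PBHs form at the SM temperature $T_{\rm in}\simeq4.35\times10^{15}\,{\rm GeV}\,({\rm g}/M)^{1/2}$, at a time negligible compared with $\tau$.

During radiation domination the SM entropy density satisfies $s\,t=6.84\,TM_P$, or

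$$
s\,t=\mathcal S\left(\frac\tau t\right)^{1/2},\qquad \mathcal S\equiv s(\tau)\,\tau=3.79\,\Theta^{3/2}M_P^{1/2}. \tag{2}
$$

The later decrease of $g_\star$ and the onset of matter domination only speed up the expansion at a given $s$. Upper bounds obtained with Eq. (2) therefore remain valid.

We take the DM to be a real scalar with $m\ll\Theta$. Let $\xi$ be the fraction of the PBH mass that remains when a quantum is emitted. The emission time is $t_e=\tau(1-\xi^3)$, and we write the momentum as $p=z\Theta/\xi$. The emitted quanta are distributed as

$$
2\xi\,d\xi\;\frac{z^2\,dz}{2\zeta(3)(e^z-1)},\qquad 0<\xi<1. \tag{3}
$$

Two families of averages over this distribution will be needed:

$$
c_a\equiv\left\langle\frac{p^a}{\Theta^a}\right\rangle=\frac{\Gamma(3+a)\zeta(3+a)}{(2-a)\zeta(3)},\qquad
d_q\equiv\left\langle\sqrt{\frac{\tau}{t_e}}\frac{\Theta^q}{p^q}\right\rangle=\frac{\Gamma(3-q)\zeta(3-q)}{3\zeta(3)}\,{\rm Beta}\!\left(\frac{2+q}3,\frac12\right). \tag{4}
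$$

Their values are $c_{1/3}=1.591$, $c_1=5.402$, $c_{4/3}=12.28$, $c_{3/2}=20.41$, and $d_0=1.725$, $d_{1/2}=1.108$, $d_1=0.912$.

Let $\gamma=E/m$. We denote by $I_a(t)$ the sum of $\gamma^a$ at emission over all quanta radiated before $t$, per unit SM entropy, and by $y_a$ its final value. Thus $y_0$ is the DM yield without self-interactions. For $0\le a<2$,

$$
y_a\simeq y_0\,c_a\left(\frac\Theta m\right)^a,\qquad I_a(t)\simeq y_a(1-\xi^{2-a})\le y_a\,h(t),\qquad \int_0^\infty s\,h\,dt=4\mathcal S, \tag{5}
$$

where $h(t)=\min(t/\tau,1)$.

Finally, let $P_q(t)$ be the sum of $\gamma^{-q}$ per unit entropy at time $t$, for quanta that stream freely. For $q\geq0$ it never decreases, and it tends to $y_0$. If $x$ is the expansion factor since emission, Eq. (2) gives

$$
J_q\equiv\frac1{y_0}\int_0^\infty sP_q\,dt=2\mathcal S\left\langle\sqrt{\frac\tau{t_e}}\int_1^\infty\frac{dx}{x^2}\left(1+\frac{p^2}{m^2x^2}\right)^{-q/2}\right\rangle . \tag{6}
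$$

The inner integral is at most $2\sqrt{m/p}$ for $q=1/2$, and equals $(m/p)\,{\rm arcsinh}(p/m)$ for $q=1$. In the second case, Jensen's inequality bounds the average by $d_1(m/\Theta)\,{\rm arcsinh}[d_0\Theta/(d_1m)]$. Hence

$$
J_0\le3.45\,\mathcal S,\qquad J_{1/2}\le4.44\,\mathcal S\sqrt{\frac m\Theta},\qquad J_1\le1.83\,\mathcal S\,\frac m\Theta\,L,\qquad L\equiv\ln\frac{4\Theta}m . \tag{7}
$$

## 3. Dark Matter Kinetics after Emission

Let $d\nu=f\,d^3p/[(2\pi)^3s]$ be the DM distribution per unit entropy, with moments $Y_a=\int\gamma^a d\nu$. For a function $\varphi(p)$, the Boltzmann equation reads

$$
\frac d{dt}\int\varphi\,d\nu=\text{injection}-H\int p\,\varphi'\,d\nu+\frac s2\iint d\nu_1d\nu_2\,\sigma v\left\langle\sum_{\rm out}\varphi-\varphi_1-\varphi_2\right\rangle . \tag{8}
$$

Here $\sigma$ is the total cross section and $v$ is the Møller velocity. The brackets average over final states with any number $N\ge2$ of DM particles. Their distribution is arbitrary, apart from energy-momentum conservation.

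This framework makes three assumptions.

- As in Ref. [6], the dark sector has one species, and the gas is homogeneous and isotropic.
- The gas is dilute. As in Ref. [9], we neglect Bose enhancement and reactions with more than two incoming particles.
- The quanta leave the PBH with the Hawking spectrum (see Ref. [16] on the absence of photospheres). If they fragment promptly, the same method applies with the fragmented spectrum as input, but the numbers change.

The final yield is $Y_{\rm DM}=Y_0(\infty)$, and the boost is $B\equiv Y_{\rm DM}/y_0$. Collisions conserve $Y_1$ and redshift lowers it, so $Y_0\le Y_1\le I_1$. It follows that

$$
B\le\bar\gamma\equiv\frac{y_1}{y_0}\simeq5.40\,\frac\Theta m . \tag{9}
$$

This is the maximal boost of Refs. [6, 7] for DM that ends up non-relativistic, with its numerical factor restored.

The observed abundance requires $Y_{\rm DM}=Y_{\rm obs}=\mu/m$, with $\mu=4.3\times10^{-10}$ GeV. Below we often use

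$$
\mu\,\mathcal S=8.73\times10^{19}\,{\rm GeV}^3\,({\rm g}/M)^{3/2}. \tag{10}
$$

From the collisionless yield of Ref. [7], the required initial PBH energy fraction is

$$
\beta\simeq\frac{8.0\times10^{-10}}{B}\,\frac{\rm GeV}{m}\left(\frac{\rm g}M\right)^{1/2}. \tag{11}
$$

An upper bound on $B$ is thus a lower bound on $\beta$.

Equation (11) also shows where the framework applies. The PBH energy fraction at evaporation is at most $(0.3\,{\rm MeV}/m)(M/{\rm g})^{1/2}$, and must be small. The number of PBHs per Hubble volume at that time is about $2\times10^8(M/{\rm g})^{5/2}\,{\rm GeV}/(Bm)$, and must be large. Both conditions, as well as $H(\tau)\ll m$ and $Y_{\rm obs}\,s(\tau)\ll m^3$, hold for all benchmarks below.

We close this section with three kinematic facts. Let $w=p_1\!\cdot p_2/m^2$ be the invariant product of the incoming four-momenta. The center-of-mass energy and momentum obey $E_{\rm cm}^2=2m^2(w+1)$ and $k^2=m^2(w-1)/2$, and $v=\sqrt{w^2-1}/(\gamma_1\gamma_2)$. We have $w+1\le2\gamma_1\gamma_2$, and the angular average of $w$ is $\gamma_1\gamma_2$. Therefore

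$$
N\le\frac{E_{\rm cm}}m\le2\sqrt{\gamma_1\gamma_2},\qquad \langle v\rangle_{\rm ang}\le1 . \tag{12}
$$

For the third fact, write $\gamma_i=\cosh\eta_i$, and let $\eta_>$ and $\eta_<$ be the larger and smaller rapidities. By isotropy, $w$ is uniform between $\cosh(\eta_>-\eta_<)$ and $\cosh(\eta_>+\eta_<)$. This gives

$$
\left\langle\sqrt{\frac{w+1}{w-1}}\right\rangle_{\rm ang}=\frac{\cosh\eta_>\sinh\eta_<+\eta_<}{\sinh\eta_>\sinh\eta_<}\le\coth\frac{\eta_>}2\le\sqrt{\frac{\gamma_1+1}{\gamma_1-1}} . \tag{13}
$$

## 4. Limits on the Boost from Self-interactions

In this section PBHs are the only source of DM, as in the estimate of Refs. [6, 7].

### 4.1 Cross Sections below the $s$-wave Limit

For identical particles, $s$-wave unitarity gives

$$
\sigma\le\frac{8\pi}{k^2},\qquad \sigma_{\rm inel}\le\frac{2\pi}{k^2}. \tag{14}
$$

We assume only these two inequalities, and not that the scattering is isotropic. We write the limit on the multiplicity as $N\le N_0(\gamma_1\gamma_2)^{1-q}$. By Eq. (12), the choice $(q,N_0)=(1/2,2)$ covers *every* process. The choice $(1,4)$ covers the usual $2\to3$ and $2\to4$ reactions.

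Call a particle *primary* if it has not collided since emission, and *secondary* otherwise. Give a primary the weight $\gamma^{-q}$ and a secondary the weight 1. Let $W$ be the total weight per unit entropy, so that $Y_{-1}\le Y_{-q}\le W$. Three processes change $W$.

*Emission and redshift.* Collisions only remove primaries, so their distribution lies below the free-streaming one. Redshift raises the weight of each primary. These two effects therefore contribute at most $\dot P_q$ to $\dot W$.

*Inelastic collisions.* They require $w\ge7/2$, so that

$$
\sigma_{\rm inel}\,v\le\frac{4\pi}{m^2\gamma_1\gamma_2}\sqrt{\frac{w+1}{w-1}}\le\frac{12\pi}{\sqrt5\,m^2\gamma_1\gamma_2}. \tag{15}
$$

Each one raises the weight by at most $N$. Their contribution is at most $\kappa sY_{-q}^2/m^2$, with $\kappa=6\pi N_0/\sqrt5$.

*Elastic collisions.* Each incoming primary raises the weight by $1-\gamma_1^{-q}\le1-\gamma_1^{-1}$, and an incoming secondary does not change it. This factor cancels the low-velocity enhancement in Eq. (13):

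$$
\left(1-\frac1{\gamma_1}\right)\langle\sigma v\rangle_{\rm ang}\le\frac{16\pi}{m^2\gamma_1\gamma_2}\frac{\sqrt{\gamma_1^2-1}}{\gamma_1}\le\frac{16\pi}{m^2\gamma_1\gamma_2}. \tag{16}
$$

The elastic contribution is therefore at most $16\pi sP_1Y_{-1}/m^2$.

Adding the three terms gives a closed inequality,

$$
\dot W\le\dot P_q+\frac s{m^2}\left(\kappa W^2+16\pi P_1W\right). \tag{17}
$$

To integrate it, define

$$
D(t)=\frac1{m^2}\int_0^t s\,(\kappa P_q+16\pi P_1)\,dt',\qquad D\equiv D(\infty). \tag{18}
$$

While $D(t)<1$, the function $P_q/[1-D(t)]$ satisfies Eq. (17) with the inequality reversed, because $\dot P_q\ge0$. It has the same initial value as $W$, so it bounds $W$ from above. At late times all weights tend to 1, and we obtain

$$
(1-D)\,Y_{\rm DM}\le y_0 . \tag{19}
$$

This also holds, trivially, when $D\ge1$. Its derivation did not use the shape or timing of the injection.

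For PBHs, $D=y_0(\kappa J_q+16\pi J_1)/m^2$. Setting $Y_{\rm DM}=Y_{\rm obs}$ and dividing Eq. (19) by $y_0$ gives

$$
B\le1+D_{\rm obs},\qquad D_{\rm obs}\equiv\frac{\mu}{m^3}\left(\kappa J_q+16\pi J_1\right). \tag{20}
$$

For arbitrary multiplicity, Eqs. (2) and (7) turn this into our main result,

$$
\boxed{B\le1+\bar\gamma\left(\frac{m_*}m\right)^{3/2}\left(1+1.23\,L\sqrt{\frac m\Theta}\right)},\qquad m_*=\left(52.4\,\mu\sqrt{M_P}\right)^{2/3}\simeq11\ {\rm GeV}. \tag{21}
$$

The PBH mass drops out of $m_*$, because $\mathcal S\propto\Theta^{3/2}$. For $m_*\ll m\ll\Theta$, at most a fraction of about $(m_*/m)^{3/2}$ of the radiated DM energy can become new rest mass.

If only $2\to3$ and $2\to4$ reactions change the particle number, Eq. (20) gives

$$
B\le1+L\left(\frac{36\ {\rm TeV}}m\right)^2\left(\frac{\rm g}M\right)^{1/2}. \tag{22}
$$

If the even partial waves up to $\ell$ may all saturate unitarity, $D_{\rm obs}$ is multiplied by $(\ell+1)(\ell+2)/2$ in both cases.

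### 4.2 Bounded Cross Sections

Strongly coupled DM can violate Eq. (14), since many partial waves may contribute. We now assume only

$$
\sigma\le\sigma_0\equiv K/m^2, \tag{23}
$$

with arbitrary multiplicity.

The Froissart bound [17] suggests a value for $K$. For neutral pions, the lightest states of a gapped theory, Martin and Roy [18] bound an energy average of $\sigma$ asymptotically by $(\pi/m^2)(\lambda+\frac12\ln\lambda+1)^2$, with $\lambda=\ln(17\pi\sqrt{\pi/2}\,E_{\rm cm}^2/m^2)$. For $E_{\rm cm}\le M_P$ and $m\ge1$ TeV this expression is below $2\times10^4/m^2$, and we adopt $K=2\times10^4$ as a benchmark. Since their result is averaged and asymptotic, Eq. (23) remains a hypothesis.

The moment that closes in this case is $Z\equiv Y_{1/3}$. By concavity and Eq. (12), the products of a collision satisfy

$$
\sum_{\rm out}\gamma^{1/3}\le N^{2/3}(\gamma_1+\gamma_2)^{1/3}\le2^{2/3}(\gamma_1\gamma_2)^{1/3}(\gamma_1+\gamma_2)^{1/3}. \tag{24}
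$$

The Cauchy–Schwarz inequality and $(\gamma_1+\gamma_2)^{2/3}\le\gamma_1^{2/3}+\gamma_2^{2/3}$ give

$$
\iint d\nu_1d\nu_2\,(\gamma_1\gamma_2)^{1/3}(\gamma_1+\gamma_2)^{1/3}\le Z\sqrt{2Y_1Z}. \tag{25}
$$

Redshift lowers $Z$, and $Y_1\le I_1$. Equation (8) therefore implies

$$
\dot Z\le\dot I_{1/3}+2^{1/6}\sigma_0\,s\,I_1^{1/2}Z^{3/2}. \tag{26}
$$

Define $F(t)=2^{-5/6}\sigma_0\int_0^t s\sqrt{I_1I_{1/3}}\,dt'$. While $F(t)<1$, the function $I_{1/3}/[1-F(t)]^2$ satisfies the reverse of Eq. (26), and so bounds $Z$. By Eq. (5),

$$
F(t)\le F\equiv2^{7/6}\sigma_0\mathcal S\sqrt{y_1y_{1/3}}\simeq2.14\,\sigma_0\mathcal S\,y_0\,\bar\gamma^{2/3}. \tag{27}
$$

For the particle number, Eq. (12) and Hölder's inequality give

$$
\dot Y_0-\dot I_0\le\sigma_0sY_{1/2}^2\le\sigma_0s\,I_1^{1/2}Z^{3/2}\le\frac{2^{5/6}\,y_{1/3}\,\dot F(t)}{[1-F(t)]^3}. \tag{28}
$$

Integrating, we find for $F<1$ that

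$$
B\le1+2^{-1/6}\,\frac{y_{1/3}}{y_0}\left[\frac1{(1-F)^2}-1\right]. \tag{29}
$$

For $F\le1/2$ the square bracket is at most $6F$, so $B\le1+5F\bar\gamma^{1/3}$.

Now impose the observed abundance. Then $F=F_{\rm obs}/B$, where $F_{\rm obs}$ is Eq. (27) with $y_0$ replaced by $Y_{\rm obs}$. Either $F>1/2$ and $B<2F_{\rm obs}$, or $B(B-1)\le5F_{\rm obs}\bar\gamma^{1/3}$. In both cases

$$
\boxed{B\le\max\left\{\bar\gamma\left(\frac{m_F}m\right)^{8/3},\;1+\left(\frac{m_0}m\right)^2\right\}}, \tag{30}
$$

where, with $\hat K=K/(2\times10^4)$,

$$
m_F\simeq4.1\times10^7\,{\rm GeV}\;\hat K^{3/8}\left(\frac{\rm g}M\right)^{7/16},\qquad m_0\simeq5.8\times10^9\,{\rm GeV}\;\hat K^{1/4}\left(\frac{\rm g}M\right)^{5/8}. \tag{31}
$$

### 4.3 Sharpness of the Avalanche Threshold

The powers of $\bar\gamma$ in Section 4.2 cannot be improved under Eq. (23) alone. We show this with a kinetic model that satisfies

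$$
B\ge\min\left\{\frac{\bar\gamma}{640},\,1+8\times10^{-5}F\bar\gamma^{1/3}\right\},\qquad\text{and}\qquad B\ge\frac{\bar\gamma}{640}\ \ \text{if }F\ge10^3\ln\bar\gamma . \tag{32}
$$

The constants are not optimized, and we do not claim that the model arises from a field theory. We may assume $\bar\gamma>640$, since otherwise Eq. (32) is trivial.

Let $\sigma=\sigma_0$ for $E_{\rm cm}\ge4m$ and $\sigma=0$ below. Each collision produces $N=\lfloor E_{\rm cm}/m\rfloor\ge4$ particles with equal center-of-mass energies. In the cosmic frame each product has $\gamma\le2(\gamma_1+\gamma_2)/N$. With energy conservation, this gives

$$
\sum_{\rm out}\gamma^{1/3}\ge\left(\frac N2\right)^{2/3}(\gamma_1+\gamma_2)^{1/3},\qquad \sum_{\rm out}\gamma^a\le2^{1-a}(\gamma_1+\gamma_2)^a\le\gamma_1^a+\gamma_2^a\quad(a\ge1). \tag{33}
$$

Since $\gamma_1^{1/3}+\gamma_2^{1/3}\le2^{2/3}(\gamma_1+\gamma_2)^{1/3}$, no collision lowers $Z$. Also, $Y_a\le y_a$ for $1\le a<2$.

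Energies redshift no faster than the inverse scale factor. Equation (5) then gives $Y_1(\tau)\ge\int\sqrt{t/\tau}\,dI_1\ge2y_1/3$, and so $Y_1\ge0.47\,y_1$ for $\tau\le t\le2\tau$.

Suppose that at some time in this interval the particles with $\gamma<128$ carry energy at least $y_1/5$. Then $Y_0\ge y_1/640$, and Eq. (32) holds because $Y_0$ never decreases.

Otherwise the particles with $\gamma\ge128$ carry at least $y_1/4$ throughout the interval. We denote their moments by $Y_a^>$. By Cauchy–Schwarz,

$$
Y^>_{1/2}\ge\frac{y_1^2}{16\,y_{3/2}},\qquad Y^>_{2/3}\ge\frac{y_1^2}{16\,y_{4/3}}. \tag{34}
$$

Keep only the collisions with $\gamma_1\ge128$ and $\vec p_1\cdot\vec p_2\le0$, which cover half of the relative directions. They have $w\ge\gamma_1\gamma_2$, so $v>0.999$ and $N-2\ge\sqrt{\gamma_1\gamma_2}$. By Eq. (33), each raises $\sum\gamma^{1/3}$ by at least

$$
\left[(N/2)^{2/3}-2^{2/3}\right](\gamma_1+\gamma_2)^{1/3}\ge2^{-5/3}\gamma_1^{2/3}\gamma_2^{1/3}.
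$$

It follows that

$$
\dot Y_0\ge\frac{\sigma_0s}5\left(Y^>_{1/2}\right)^2,\qquad \frac{\dot Z}Z\ge\frac{\sigma_0s}{13}\,Y^>_{2/3}-\frac H3 . \tag{35}
$$

Since $\int_\tau^{2\tau}s\,dt=(2-\sqrt2)\mathcal S$, the first inequality gives $B-1\ge8\times10^{-5}F\bar\gamma^{1/3}$. The second gives $Z(2\tau)/Z(\tau)\ge2^{-1/6}\exp(10^{-3}F)$.

On the other hand, $Z(2\tau)\le y_1$, and Hölder's inequality gives $Z(\tau)\ge(2y_1/3)^3/y_{4/3}^2$. The same ratio is therefore at most $5.7\,\bar\gamma^{2/3}$. The two estimates conflict when $F\ge10^3\ln\bar\gamma$. In that case the first alternative must occur, which completes the proof of Eq. (32).

The largest possible boost thus grows linearly with $F$, up to order $\bar\gamma^{1/3}$. It then rises to order $\bar\gamma$ while $F$ changes by only a constant times a logarithm. The threshold corresponds to an initial optical depth $\sigma_0\mathcal Sy_0\sim\bar\gamma^{-2/3}$. For large $\bar\gamma$, a collision rate far below the Hubble rate therefore does not by itself exclude a large boost.

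### 4.4 Impact on the Parameter Space

Table 1 evaluates the bounds. All its points lie in the regime where Refs. [6, 7] assign a boost of order $\Theta/m$.

| $m$ [GeV] | $M$ [g] | Energy only, Eq. (9) | Bounded $\sigma$, Eq. (30) | $s$-wave, any $N$, Eq. (21) | $s$-wave, $N\le4$, Eq. (22) |
|---|---|---|---|---|---|
| $10^2$ | $10^5$ | $5.7\times10^6$ | – | $2.2\times10^5$ | $6.3\times10^3$ |
| $10^4$ | $10^3$ | $5.7\times10^6$ | – | 220 | 7.3 |
| $10^4$ | $10^5$ | $5.7\times10^4$ | – | 3.4 | 1.5 |
| $10^6$ | $10^2$ | $5.7\times10^5$ | – | 1.03 | 1.002 |
| $10^7$ | $10^3$ | $5.7\times10^3$ | 78 | $\simeq1$ | $\simeq1$ |
| $10^8$ | $10^3$ | 570 | 1.6 | $\simeq1$ | $\simeq1$ |

**Table 1.** Upper limits on $B$ at the observed DM abundance, for $\hat K=1$. A dash means no improvement over Eq. (9).

Under the $s$-wave limit there are three regimes, in ascending order of DM mass.

- For $m\lesssim m_*$, Eq. (21) adds nothing to energy conservation. In particular, it does not constrain the keV window of Refs. [6, 7].
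- For intermediate masses, the smallest viable $\beta$ in Eq. (11) rises by at least a factor of about $(m/m_*)^{3/2}$.
- For $m\gg(5.4\,\Theta)^{2/5}m_*^{3/5}\simeq1.3\times10^6\,{\rm GeV}\,({\rm g}/M)^{2/5}$, the allowed band in $\beta$ shrinks to the collisionless line.

## 5. Other Gravitational Sources of Dark Matter

Graviton exchange produces DM before the PBHs evaporate. These particles add to the abundance, and they are also targets for the Hawking quanta.

### 5.1 Standard Model Scatterings

For scalar DM much lighter than the reheating temperature $T_{\rm rh}$, SM scatterings give the yield [4, 7]

$$
Y_g=\frac{45\,\alpha}{2\pi^3g_{\star s}}\sqrt{\frac{10}{g_\star}}\left(\frac{T_{\rm rh}}{M_P}\right)^3\ge2.25\times10^{-15}\left(\frac{\rm g}M\right)^{3/2}, \tag{36}
$$

where $\alpha=1.9\times10^{-4}$ and we used $T_{\rm rh}\ge T_{\rm in}$.

Equation (19) holds for any injection, and $D$ is additive over sources. Let $D_g$ be Eq. (18) evaluated for this population. The ratio $B=Y_{\rm obs}/y_0$ then satisfies

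$$
B\le\frac{1+D_{\rm obs}}{1-D_g-Y_g/Y_{\rm obs}}, \tag{37}
$$

whenever the denominator is positive.

We estimate $D_g$ with Maxwell–Boltzmann statistics. The production cross section grows as $E_{\rm cm}^2$, so detailed balance gives a spectrum proportional to $p^3e^{-p/T}dp$. Placing all the production at $T_{\rm rh}$ overestimates $D_g$. The steps leading to Eq. (7) then give

$$
D_g\lesssim260\,Y_g\frac{M_P\sqrt{T_{\rm rh}}}{m^{3/2}}\quad(\text{any }N),\qquad D_g\lesssim390\,Y_g\frac{M_P}m\ln\frac{6T_{\rm rh}}m\quad(N\le4). \tag{38}
$$

For $T_{\rm rh}=T_{\rm in}$, every entry in the last column of Table 1 weakens by about 20% at most. The same holds for Eq. (21) in the third, fifth and sixth rows. In the other rows, or for much larger $T_{\rm rh}$, the estimate exceeds one and Eq. (37) gives no limit. The argument then cannot exclude that the freeze-in population multiplies by itself.

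### 5.2 Inflaton Scatterings and Arbitrary Backgrounds

A weaker limit holds for *any* isotropic DM background. This includes DM from inflaton scatterings, and a population that has already multiplied.

Let $mQ$ be the kinetic energy, per unit entropy, that Hawking quanta bring into their first collisions. The rest of their kinetic energy is lost to redshift. The energy supplied by PBHs can therefore account for a yield of at most $y_0+Q$.

The DM number never decreases, so the yield of targets is always at most $Y_{\rm obs}$. Under Eq. (14), multiplying Eq. (16) by $\gamma_1$ gives $(\gamma_1-1)\langle\sigma v\rangle_{\rm ang}\le16\pi/m^2$. Under Eq. (23), we have $\dot Q\le\sigma_0sY_{\rm obs}I_1$. In the two cases, respectively,

$$
\frac Q{y_0}\le\frac{16\pi\mu J_0}{m^3}\simeq\left(\frac{2.5\times10^7\,{\rm GeV}}m\right)^3\left(\frac{\rm g}M\right)^{3/2}, \tag{39}
$$

$$
\frac Q{y_0}\le4\sigma_0\mathcal SY_{\rm obs}\bar\gamma\simeq\hat K\left(\frac{4.5\times10^9\,{\rm GeV}}m\right)^4\left(\frac{\rm g}M\right)^{5/2}. \tag{40}
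$$

Efficient collisions need light PBHs, but these form at high temperatures, where freeze-in overproduces DM. Indeed, $Y_g\le Y_{\rm obs}$ and Eq. (36) require $({\rm g}/M)^{3/2}\le1.92\times10^5\,{\rm GeV}/m$. Eliminating $M$ gives

$$
\frac Q{y_0}\le\left(\frac{7.4\times10^6\,{\rm GeV}}m\right)^4\ \ (s\text{-wave}),\qquad \frac Q{y_0}\le\hat K\left(\frac{2.4\times10^8\,{\rm GeV}}m\right)^{17/3}\ \ (\text{bounded }\sigma). \tag{41}
$$

Above these masses, self-interactions cannot even double the PBH contribution. This holds for any PBH mass within our framework, any $T_{\rm rh}\ge T_{\rm in}$ and any isotropic background.

## 6. Conclusions

Energy conservation allows self-interactions to boost the DM abundance from PBHs by a factor of order $T^{\rm in}_{\rm BH}/m$. Within dilute, homogeneous kinetic theory, we have shown that limits on the cross section lower this maximum by many orders of magnitude over much of the parameter space.

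Two results hold when PBHs are the only source. *i)* Below the $s$-wave unitarity limit, at most a fraction of about $(11\,{\rm GeV}/m)^{3/2}$ of the radiated DM energy becomes new rest mass, whatever the PBH mass and the multiplicity. *ii)* For bounded cross sections, runaway multiplication requires an initial optical depth of order $(m/T^{\rm in}_{\rm BH})^{2/3}$, and an explicit kinetic model attains this scaling up to a logarithm. We have not shown that the $s$-wave bounds are sharp, and our analysis does not cover dark sectors with light mediators.

Other gravitational channels can weaken these limits by supplying targets, but they also exclude the light PBHs for which collisions are most efficient. As a result, the PBH contribution cannot be doubled for DM heavier than about $7\times10^6$ GeV under $s$-wave unitarity, or $2\times10^8$ GeV for cross sections of Froissart size.
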